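\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\kk}{{\sf k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\sym}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\renewcommand{\l}{\lambda}
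\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title{Betti Numbers of Arbitrary Symmetric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the minimal free resolution of a symmetric ideal of $\kk[x_1,\dots,x_n]$ changes with $n$, in characteristic zero. For every such ideal we prove that the whole resolution stabilizes at a uniform rate, and that all its irreducible constituents are a bounded distance from hooks. This addresses a problem of Murai and Raicu. We then answer a question of Seceleanu and \c{S}ega on the equivariant Poincar\'e series. It is rational whenever some element of the ideal is nonzero at a point with coordinates $0$ and $1$, and every other nonzero radical carries an ideal whose series is irrational. In fact, Betti numbers of symmetric ideals count the solutions of Diophantine equations, and their equality is undecidable.
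\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero and $R_n=\kk[x_1,\dots,x_n]$, with the symmetric group $\sym_n$ permuting the variables. A {\em symmetric chain} $I$ is a sequence of homogeneous ideals $I_n\subseteq R_n$ such that $\sigma\cdot I_m\subseteq I_n$ whenever $m\le n$ and $\sigma\in\sym_n$. By a theorem of Cohen \cite{Cohen}, see also \cite{AH}, the orbits of one finite list of forms generate $I_n$ for all large $n$. A basic problem, surveyed in \cite{KLR}, is to understand how much of this finiteness is inherited by other invariants of $I_n$. For example, Nagel and R\"omer \cite{NR17} showed that the Hilbert series of the rings $R_n/I_n$ assemble into a rational function of two variables.

Much less is known about free resolutions. It is proved in \cite{NR19} that the $i$-th syzygies stabilize for each fixed $i$, without a bound on when this happens. Since the length of the resolution grows with $n$, this does not describe the betti table as a whole. For monomial ideals, Murai \cite{Murai} determined the shape of the whole table, and Murai and Raicu \cite{MR} determined its entries and their $\sym_n$-structure. The introduction of \cite{MR} poses the problem of finding uniform behavior when the generators are not monomials. For ideals generated by general forms, the betti numbers were computed by Harada, Seceleanu and \c{S}ega \cite{HSS} and by Seceleanu and \c{S}ega \cite{SS}. The latter paper shows that the {\em equivariant Poincar\'e series}
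\[
P_I(s,t,u)=\sum_{n,i,j}\beta_{i,j}(R_n/I_n)\,s^nt^iu^j
\]
of a general chain is rational, and asks in \cite[Section 9]{SS} whether this holds for every chain.

Our goal is to treat both problems with no assumption on the generators. For a partition $\l$ we write $S^\l$ for the Specht module, $\#\l$ for the number of parts, $\bar\l$ for the partition left after deleting the first row and the first column, and $\l^+=(\l_1+1,\l_2,\dots)$. The point of our first result is that one constant serves for all homological degrees.

\begin{introthm}[Theorem \ref{thm: stable}]\label{thmA}
For every nonzero symmetric chain $I$ there is an integer $c$ such that the following hold for all $i,j,n$ and all $\l\vdash n$.
\begin{enumerate}
\item If $S^\l$ occurs in $\Tor_i^{R_n}(R_n/I_n,\kk)$, then $|\bar\l|\le c$ and $|\#\l-i|\le c$.
\item If $\l_1\ge c$, then the multiplicity of $S^\l$ in $\Tor_i^{R_n}(R_n/I_n,\kk)_j$ equals that of $S^{\l^+}$ in $\Tor_i^{R_{n+1}}(R_{n+1}/I_{n+1},\kk)_j$.
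\item In the range $n\ge i+3c$, the betti number $\beta_{i,j}(R_n/I_n)$ is a polynomial in $n$ of degree at most $i+2c$.
\end{enumerate}
\end{introthm}

Thus the entire betti table of $R_n/I_n$, except possibly for the columns $i>n-3c$, is already in the stable range. Rationality of $P_I$ requires in addition that the table behave regularly in $i$ and $j$. We determine exactly which radicals guarantee this.

\begin{introthm}[Theorem \ref{thm: rational}, Corollary \ref{cor: irrational}]\label{thmB}
For a nonzero symmetric chain $\fr$ the following are equivalent:
\begin{enumerate}
\item $P_I$ is rational for every symmetric chain $I$ with $\sqrt{I_n}=\sqrt{\fr_n}$ for $n\gg0$;
\item for some $n$, an element of $\fr_n$ is nonzero at a point of $\{0,1\}^n$.
\end{enumerate}
When these conditions hold, the denominator of $P_I$ is a product of factors
\begin{equation}\label{eq: factors}
1-s,\qquad 1-stu^r,\qquad 1-s-stu^r\qquad (r\ge1).
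\end{equation}
\end{introthm}

Condition (2) holds as soon as the coefficients of one generator have nonzero sum. In particular it covers all monomial chains and all artinian chains. The formula in \cite[Theorem C]{SS} displays the factors \eqref{eq: factors} with $r=1$. On the other hand, the question of \cite{SS} has a negative answer already in Krull dimension one, for a chain with the same radical as the chain generated by $x_1x_2(x_1-x_2)$.

The irrational examples come from a general construction. Let $Y_m$ denote, in each affine space, the locus of points whose coordinates take at most $m$ distinct nonzero values. For $\nu=(\nu_0,\dots,\nu_m)$ set $|\nu|=\sum\nu_k$ and $\|\nu\|=\sum(k+2)\nu_k$. For a graded $R_n$-module $N$ set $P_N(t,u)=\sum\beta_{i,j}(N)t^iu^j$.

\begin{introthm}[Section \ref{s: dioph}]\label{thmC}
Let $m\ge1$, and let $F\in\Z[y_0,\dots,y_m]$ be nonzero at $(0,\dots,0)$ and at $(1,\dots,1)$. Let $\fr$ be a nonzero symmetric chain vanishing on $Y_m$. There are symmetric chains $I,I'$ and integers $e,D$ such that, for all $n\ge e$, the ideals $I_n$ and $I'_n$ have radical $\sqrt{\fr_n}$, have the same Hilbert function, and satisfy
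\[
P_{R_n/I_n}-P_{R_n/I'_n}=(1+t)\,u^D\sum_{\nu\in\Z_{>0}^{m+1},\ F(\nu)=0}\binom{n}{|\nu|}t^{|\nu|-m-1}u^{\|\nu\|}.
\]
\end{introthm}

Consequently no algorithm decides whether two symmetric chains have the same betti numbers (Corollary \ref{cor: undecidable}). This may be compared with Anick's encoding of Diophantine equations in Hilbert series of noncommutative algebras \cite{Anick}. A key step is Theorem \ref{thm: transfer}, which realizes every finitely generated graded FI-module with nonzero annihilator as a quotient of two symmetric ideals, with exact control of betti numbers.

The paper proceeds as follows. Section \ref{s: devissage} contains a reduction lemma for FI-modules. It is used in Section \ref{s: stable} to prove Theorem \ref{thmA}, and in Section \ref{s: rational} to prove the rationality statement of Theorem \ref{thmB}. In Section \ref{s: transfer} we pass from modules to ideals. In Section \ref{s: dioph} we prove Theorem \ref{thmC} and complete the proof of Theorem \ref{thmB}. Characteristic zero is used in all three theorems.

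\section{FI-modules and d\'evissage}\label{s: devissage}

In this section we set up the language of modules and show how to build them from ones with explicit resolutions.

\subsection{Modules}
Let $\Lambda$ be a finitely generated commutative $\kk$-algebra, equal to $\kk$ unless it is mentioned. Set $[n]=\{1,\dots,n\}$, and $R_T=\kk[x_i:i\in T]$ for a finite set $T$. A {\em module over $\Lambda$} is a functor $T\mapsto M_T$ on finite sets and injections, where $M_T$ is a $\Lambda\otimes R_T$-module and injections act semilinearly. We call $|T|$ the {\em width}, and use the same symbol for an element of $M_T$ and its images under inclusions of $T$. Symmetric chains are the graded submodules of $R$. Submodules of finitely generated modules are finitely generated \cite[Section 6]{NR19}; we use this without comment.

A representation $W$ of $\sym_w$ determines a space $W_A$ for each set $A$ of size $w$. The module $T\mapsto\bigoplus_{A\subseteq T,\,|A|=w}W_A\otimes R_T$ represents the functor $M\mapsto\Hom_{\sym_w}(W,M_w)$, so it is projective. For a finite set $Z$, the {\em shift} of $M$ is the module $(\Sigma^ZM)_T=M_{T\sqcup Z}$.

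\subsection{Vandermonde determinants}
Let $\Delta_Z\in R_Z$ be the Vandermonde determinant, defined up to sign, and set $\Delta_N=\Delta_{[N]}$.

\begin{rem}\label{rem: Cramer}
Let $h(x)=\sum_{a<N}h_ax^a$ have coefficients in a vector space, and let $|Z|=N$. By Cramer's rule, each $\Delta_Zh_a$ is an $R_Z$-linear combination of the elements $h(x_j)$ with $j\in Z$.
\end{rem}

The first assertion below appears in \cite{NS}.

\begin{lem}\label{lem: Vandermonde}
A nonzero symmetric chain $I$ contains some $\Delta_N$. If $I$ contains a form $g$ with $g(1,\dots,1)\ne0$, then it contains a monomial.
\end{lem}

\begin{proof}
Let $0\ne g\in I_w$ with $w\ge1$. Apply Remark \ref{rem: Cramer} to one variable of $g$ after another, with new indices each time. This shows that $I$ contains a product $\Delta_{Z_1}\cdots\Delta_{Z_w}$ with the $Z_k$ disjoint, and this product divides $\Delta_{Z_1\sqcup\dots\sqcup Z_w}$.

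Now suppose $\Delta_N\in I_N$ and set $n=Nw$. The coordinates of a zero of $I_n$ over $\overline\kk$ take fewer than $N$ values, so $w$ of them coincide. If $g$ is a form with $g(1,\dots,1)\neq0$, their common value is $0$. Hence $x_1\cdots x_n\in\sqrt{I_n}$.
\end{proof}

\subsection{Induced modules}
For $h\in\Lambda\otimes R_p$, let $h*M$ be the submodule of $M$ generated by the elements $h(x_{j_1},\dots,x_{j_p})v$, where $v\in M_T$ and $j_1,\dots,j_p$ are distinct indices {\em outside} $T$. Then $h*(h'*M)=h''*M$, where $h''$ is the product of $h$ and $h'$ in disjoint sets of variables.

\begin{constr}\label{c: induced}
Let $f\in\Lambda[x]$ be monic and set $C_Z=(\Lambda\otimes R_Z)/(f(x_j):j\in Z)$. Let $U$ be a finitely generated $\Lambda\otimes R_w$-module with a semilinear action of $\sym_w$. With $A$ ranging over the $w$-subsets of $T$, define
\[
\Ind_f(U)_T=\bigoplus_AU_A\otimes_\Lambda C_{T\setminus A},\qquad
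\FF_f(U)_T=\bigoplus_AU_A\otimes R_{T\setminus A}\otimes{\textstyle\bigwedge}(z_j:j\in T\setminus A).
\]
The functor $\Ind_f$ is exact. With the Koszul differential $dz_j=f(x_j)$, the complex of modules $\FF_f(U)$ resolves $\Ind_f(U)$.
\end{constr}

For $f=x^N$, the next result is a version of the generation theorem of Nagpal, Snowden and Yu \cite{NSY}. The use of shifts to lower the width of generators goes back to Nagpal \cite{Nagpal}.

\begin{prop}\label{prop: devissage}
Let $f\in\Lambda[x]$ be monic of degree $N\ge1$. Let $\mathcal C$ be a class of modules which contains the third term of a short exact sequence whenever it contains the other two. Assume that $\mathcal C$ contains
\begin{enumerate}
\item all modules $\Ind_f(U)$, and
\item all finitely generated $M$ with $f*M=0$ and $\Delta_N*M=0$.
\end{enumerate}
Then $\mathcal C$ contains every finitely generated $M$ with $f*M=0$. For $f=x^N$ the same holds for graded modules, if $\mathcal C$ is closed under shifts of grading.
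\end{prop}

\begin{proof}
Suppose $M$ is generated in widths at most $w$, and use induction on $w$, starting from $M=0$. After dividing by the submodule generated in smaller widths, we have $M=\Ind_f(U)/L$ with $U=M_w$.

Let $\bar L_Z\subseteq U\otimes_\Lambda C_Z$ be the projection of $L_{[w]\sqcup Z}$ to the summand $A=[w]$. Its elements have unique expressions $\sum v_\alpha\otimes x^\alpha$ with all $\alpha_j<N$. Let $U'\subseteq U$ be the submodule generated by all the coefficients $v_\alpha$, for all $Z$. It is $\sym_w$-stable and $L\subseteq\Ind_f(U')$, so $M$ is an extension of $\Ind_f(U/U')$ by $\Ind_f(U')/L$. We may therefore assume $U'=U$.

The modules $\bar L_Z$ are compatible with injections of $Z$. Applying Remark \ref{rem: Cramer} to each variable, we see that a coefficient $v_\alpha$, multiplied by enough Vandermonde determinants of size $N$ in disjoint variables, lies in some $\bar L_{Z'}$. Since $U$ is finitely generated, there is a set $Z=Z_1\sqcup\dots\sqcup Z_p$, with $|Z_k|=N$, such that
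\begin{equation}\label{eq: delta}
U\otimes\delta\subseteq\bar L_Z,\qquad\text{where }\delta=\Delta_{Z_1}\cdots\Delta_{Z_p}.
\end{equation}

Consider the homomorphism $\mu\colon M\to\Sigma^ZM$ given by $\mu(v)=\delta v$. By \eqref{eq: delta}, the image of $v\in U$ can be represented using only summands with $A\ne[w]$. Such a summand comes from $(\Sigma^ZM)_{A\cap[w]}$, and $|A\cap[w]|<w$. Thus $\mu(M)$ lies in a submodule $M'\subseteq\Sigma^ZM$ generated by finitely many elements of width less than $w$. As $f*\Sigma^ZM=0$, induction puts $M'$ and $M'/\mu(M)$ in $\mathcal C$, and hence also $\mu(M)$.

Finally $\delta*\ker\mu=0$. Applying $\Delta_N*$ repeatedly gives a finite filtration of $\ker\mu$ with factors as in (2). So $\ker\mu$, and therefore $M$, belongs to $\mathcal C$. In the graded case all these constructions are homogeneous.
\end{proof}

\section{Uniform stability of syzygies}\label{s: stable}

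In this section we prove Theorem \ref{thmA}. The induction enlarges the coefficient ring, which is the reason for allowing $\Lambda\neq\kk$.

Let $V$ be a functor from finite sets and injections to $\kk$-vector spaces, and set $V[\l]=\Hom_{\sym_n}(S^\l,V_n)$ for $\l\vdash n$. Schur--Weyl duality turns $V$ into a $\mathrm{GL}(\VV)$-equivariant $\Sym(\VV)$-module, where $\VV=\kk^\infty$; see \cite{SamSnowden}. The space $V[\l]$ becomes the space of highest weight vectors of weight $\l$, so multiplication by the first basis vector of $\VV$ gives a map
\begin{equation}\label{eq: plus}
V[\l]\longrightarrow V[\l^+].
\end{equation}
Both sides are exact in $V$ and the map is natural. For a complex of modules $X$, let $\Tor_i(X)$ be the functor sending $T$ to the $i$-th homology of the Koszul complex $K(x_T;X_T)$ on the variables indexed by $T$.

\begin{defn}
A complex $X$ is {\em $c$-stable} if, for all $i$ and $V=\Tor_i(X)$,
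\begin{enumerate}
\item $V[\l]=0$ unless $|\bar\l|\le c$ and $|\#\l-i|\le c$, and
\item the map \eqref{eq: plus} is bijective whenever $\l_1\ge c$.
\end{enumerate}
It is {\em stable} if it is $c$-stable for some $c\ge1$.
\end{defn}

\begin{rem}\label{rem: closure}
For fixed $c$, the $c$-stable complexes are closed under direct summands, filtered colimits and, by the five lemma, extensions. A homological shift by one raises $c$ by at most one. Hence if two terms of an exact triangle are stable, so is the third.
\end{rem}

\begin{lem}\label{lem: induced stable}
The modules $\Ind_f(U)$ are stable.
\end{lem}

\begin{proof}
We compute $\Tor$ from the Koszul complex of $\FF_f(U)$. Since $K(x_j;\kk[x_j])$ resolves $\kk$, this maps quasi-isomorphically, and functorially in $T$, onto
\[
\bigoplus_AK(x_A;U_A)\otimes{\textstyle\bigwedge}(z_j:j\in T\setminus A).
\]
Under Schur--Weyl duality, the $i$-th term is a sum of free modules $S_\rho\VV\otimes\bigwedge^q\VV\otimes\Sym(\VV)$ with $\rho\vdash w$ and $i-w\le q\le i$. By Pieri's rule, a constituent $S_\kappa\VV$ of $S_\rho\VV\otimes\bigwedge^q\VV$ has at most $w$ boxes outside the first column, and $q\le\#\kappa\le q+w$. Moreover $S_\l\VV$ occurs in $S_\kappa\VV\otimes\Sym(\VV)$, necessarily once, exactly when $\l_1\ge\kappa_1\ge\l_2\ge\kappa_2\ge\cdots$. As \eqref{eq: plus} is injective on free modules, the terms of the complex satisfy (1) and (2) with $c=w+1$. Therefore so does its homology.
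\end{proof}

\begin{thm}\label{thm: stable}
Let $M$ be a finitely generated module over $\Lambda$. If $\Delta_N*M=0$ for some $N\ge1$, then $M$ is stable.
\end{thm}

\begin{proof}
We use induction on $N$, for all $\Lambda$ at once. If $\Delta_1*M=0$, then $M$ vanishes in large widths and is stable. Assume the result for $N$, and let $\Delta_{N+1}*M=0$. Introduce indeterminates $a_0,\dots,a_N$ and set
\[
\Lambda'=\Lambda[a_0,\dots,a_N],\qquad f=\sum_{k=0}^Na_kx^k,\qquad
\widetilde M=\frac{\Lambda'\otimes_\Lambda M}{f*(\Lambda'\otimes_\Lambda M)}=\bigoplus_{d\ge0}M^d.
\]
Here $d$ is the degree in the $a_k$, so that $M^0=M$.

\smallskip\noindent{\em Claim.} The kernel and cokernel of $a_N\colon\widetilde M\to\bigoplus_{d\ge1}M^d$ are killed by $\Delta_N*$.
\smallskip

Let $Z$ be a set of size $N$ disjoint from $T$. Write $\Delta_Z\prod_{j\in Z}(x-x_j)=\sum_k\gamma_kx^k$ and consider the derivation $\nabla=\sum_k\gamma_k\,\partial/\partial a_k$. For $i\in T$ we have $\nabla f(x_i)=\pm\Delta_{Z\cup\{i\}}$, which kills the elements coming from $M_{T\setminus\{i\}}$. Hence $\nabla$ induces a map $\widetilde M_T\to\widetilde M_{T\sqcup Z}$.

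Remark \ref{rem: Cramer}, applied to $f-a_N\prod_{j\in Z}(x-x_j)$, gives $\Delta_Za_k\equiv\gamma_ka_N$ modulo the $f(x_j)$ with $j\in Z$. By Euler's formula,
\[
a_N\nabla v=d\,\Delta_Zv\qquad\text{for }v\in M^d_T.
\]
This proves the claim for the cokernel. If $a_Nv=0$, then $0=\nabla(a_Nv)=(d+1)\Delta_Zv$, which proves it for the kernel.

The kernel and cokernel are finitely generated over $\Lambda'$. By induction they are $c$-stable for some $c$, and so are all their components in the grading by $d$. The cone of each map $a_N\colon M^d\to M^{d+1}$ is thus $(c+1)$-stable. Taking extensions and then a colimit, we find that the cone of
\[
M\longrightarrow\varinjlim_dM^d=\widetilde M/(a_N-1)\widetilde M
\]
is $(c+1)$-stable. The target is finitely generated over $\Lambda'/(a_N-1)$, where $f$ is monic, and it is killed by $f*$. It is stable by Proposition \ref{prop: devissage}, Lemma \ref{lem: induced stable} and the induction hypothesis. Hence $M$ is stable.
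\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem: Vandermonde} and Theorem \ref{thm: stable}, the module $R/I$ is $c$-stable for some $c$. The maps \eqref{eq: plus} preserve internal degree, which gives (1) and (2). If $S^\l$ occurs in $\Tor_i$, then $\l$ has fewer than $i+2c$ boxes below its first row, and $\l_2\le c+1$. For $n\ge i+3c$, every such choice of $(\l_2,\l_3,\dots)$ extends to a partition of $n$ with $\l_1>c$, whose multiplicity is independent of $n$. By the hook length formula, $\dim S^\l$ is a polynomial in $n$ of degree $\l_2+\l_3+\cdots$. This gives (3).
\end{proof}

\section{Rational Poincar\'e series}\label{s: rational}

In this section $\Lambda=\kk$ and all modules are graded. The main result is the following.

\begin{thm}\label{thm: rational}
Let $I$ be a symmetric chain having an element that is nonzero at a point with all coordinates in $\{0,1\}$. Then $P_I$ is a polynomial divided by a product of the factors \eqref{eq: factors}.
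\end{thm}

The proof comes at the end of the section. Stability controls multiplicities as the first row of $\l$ grows, and our task is to control them as the first column grows.

\begin{notation}
For $r\ge0$ and a finite dimensional graded representation $W$ of $\sym_w$, set $\FF(r,W)=\FF_{x^r}(W\otimes R_w)$. This is a complex of projective modules, in which $z_j$ has homological degree $1$ and internal degree $r$. Let $\mathcal T$ be the triangulated subcategory that these complexes generate in the derived category of graded modules. For $X\in\mathcal T$ set
\[
b_\l(X)=\sum_{i,j}\dim_\kk\Tor_i(X)[\l]_j\,t^iu^j.
\]
\end{notation}

\begin{lem}\label{lem: generation}
The category $\mathcal T$ contains every finitely generated module $M$ such that $h*M=0$ for some monomial $h$.
\end{lem}

\begin{proof}
Every graded $U$ has a finite equivariant free resolution, so $\Ind_{x^r}(U)\in\mathcal T$. We show by induction on $r$ that $(x_1\cdots x_p)^r*M=0$ implies $M\in\mathcal T$. After filtering $M$ we may take $p=1$. If $r=0$, then $M$ is the finite direct sum of the modules $\Ind_1(M_w)$. If $r\ge1$, apply Proposition \ref{prop: devissage} with $f=x^r$. Its hypothesis (2) holds by induction, because $(x_1\cdots x_r)^{r-1}\in(\Delta_r,x_1^r,\dots,x_r^r)$.
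\end{proof}

\subsection{Maps of finite order}
Let $\FF=\FF(r,W)$ and $\FF'=\FF(r',W')$, with $W,W'$ of widths $w,w'$. We write $\Hom(\FF,\FF')$ for the complex of module maps preserving internal degree. Set $Q'=H_0(\FF')$ and
\[
H^q=\Hom_{\sym_w\times\sym_q}(W\boxtimes\sgn,\,Q'_{w+q}).
\]
Sorting the summands of $Q'_{w+q}$ by the number $a$ of the last $q$ indices that lie in $A$, we obtain
\begin{equation}\label{eq: Hq}
H^q=\bigoplus_{a=0}^{w'}V_a\otimes{\textstyle\bigwedge^{q-a}}\bigl(\kk[x]/(x^{r'})\bigr)
\end{equation}
with vector spaces $V_a$ independent of $q$. In particular $H^q=0$ for $q>w'+r'$.

\begin{lem}\label{lem: orthogonal}
If $r<r'$, then $\Hom(\FF,\FF')$ is exact.
\end{lem}

\begin{proof}
This complex is quasi-isomorphic to $\Hom(\FF,Q')$, which is a graded component of a complex with terms $H^q$. The differential is the alternating sum of the maps that insert a new index $j$ and multiply by $x_j^r$. An inserted index does not lie in $A$. So in terms of \eqref{eq: Hq} the differential is, up to sign, exterior multiplication by the nonzero vector $x^r$, and this is exact.
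\end{proof}

Now suppose $r=r'$. For $j\notin T$, left multiplication gives maps $z_j\colon\FF_T\to\FF_{T\sqcup\{j\}}$, and likewise for $\FF'$. If $\varphi\colon\FF\to\FF'$ has homological degree $h$, then the commutator $\varphi z_j-(-1)^hz_j\varphi$ is a module map $\FF\to\Sigma^{\{j\}}\FF'$ of degree $h+1$. Iterating over an ordered set $L$ of new indices gives a map $\varphi^{(L)}\colon\FF\to\Sigma^L\FF'$, alternating in $L$. We also write $\varphi^{(q)}$ when $|L|=q$. Let $z_Z$ be the ordered product of the $z_j$ with $j\in Z$, and define signs by $z_Z=\varepsilon_Lz_{Z\setminus L}z_L$. Induction on $|Z|$ gives
\begin{equation}\label{eq: Leibniz}
\varphi(z_Zv)=\sum_{L\subseteq Z}\varepsilon_L(-1)^{h|Z\setminus L|}\,z_{Z\setminus L}\,\varphi^{(L)}(v).
\end{equation}
We say that $\varphi$ has {\em finite order} if $\varphi^{(q)}=0$ for some $q$. By the product rule for commutators, such maps are closed under composition.

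\begin{lem}\label{lem: finite order}
If $r=r'$, then the maps of finite order form a subcomplex of $\Hom(\FF,\FF')$, and its inclusion is a quasi-isomorphism.
\end{lem}

\begin{proof}
A map $\varphi$ is freely determined by its equivariant values on the generators $z_Zv$ with $v\in W$. Formula \eqref{eq: Leibniz} is unitriangular, so $\varphi\mapsto(\varphi^{(q)}|_W)_q$ is a bijection
\[
\Hom(\FF,\FF')\cong\prod_{q\ge0}\Hom_{\sym_w\times\sym_q}(W\boxtimes\sgn,\,\FF'_{w+q})_{rq},
\]
where the subscript denotes internal degree. The operator $dz_j+z_jd=x_j^r$ commutes with all module maps, so $[d,\varphi]^{(q)}=[d,\varphi^{(q)}]$. Since $d$ vanishes on $W$, the bijection is an isomorphism of complexes.

If all components of $\varphi$ with $q\ge q_0$ vanish, then \eqref{eq: Leibniz} applied to $\varphi^{(q_0)}$ gives $\varphi^{(q_0)}=0$. Thus the maps of finite order correspond to the direct sum inside the product. The homology of the $q$-th factor is a component of $H^q$, so all but finitely many factors are exact.
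\end{proof}

\subsection{Growth of the first column}

\begin{prop}\label{prop: column}
Let $X\in\mathcal T$, and fix $\l_1$ and $\bar\l$. There are Laurent polynomials $p_r(t,u)$, almost all zero, such that
\[
b_\l(X)=\sum_{r\ge1}p_r(t,u)\,(tu^r)^{\#\l}\qquad\text{for }\#\l\gg0.
\]
\end{prop}

\begin{proof}
Call a map between finite direct sums of homological shifts of the complexes $\FF(r,W)$ {\em admissible} if its components from $\FF(r,W)$ to $\FF(r',W')$ vanish when $r<r'$ and have finite order when $r=r'$. Admissible maps are closed under composition.

Consider complexes obtained from such a direct sum by adding to $d$ a strictly triangular admissible map. These are twisted complexes in the sense of \cite{BK}. Filtering by summands and using Lemmas \ref{lem: orthogonal} and \ref{lem: finite order}, we see that the admissible maps between two of them form a subcomplex quasi-isomorphic to the full $\Hom$ complex. Every morphism between them in the derived category is therefore represented by an admissible chain map, whose cone has the same form. So we may assume that $X$ has this form.

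The complex $\bar X$ obtained by setting the variables $x_i$ to zero computes $\Tor(X)$. Let $\bar X^r$ collect the summands with parameter $r$. It is concentrated in bidegrees $(i,j)$ with $|j-ri|$ bounded, so in large homological degrees $\bar X$ is the direct sum of the complexes $\bar X^r$. As in Lemma \ref{lem: induced stable}, $S^\l$ occurs only in homological degrees within a bounded distance of $\#\l$. We may thus treat each $\bar X^r$ separately. The complex $\bar X^0$ is exact in large widths, since each $\FF(0,W)$ is. Fix $r\ge1$, and let $\partial$ be the differential of $\bar X^r$. It has finite order, where $z_j$ acts on an odd homological shift with the opposite sign.

Fix a Young subgroup $H\subseteq\sym_k$, and consider the complexes of coinvariants
\[
G_q=(\bar X^r_{k+q}\otimes\sgn)_{H\times\sym_q}.
\]
Multiplication by $z_{k+q+1}$ induces a map $y\colon G_q\to G_{q+1}$ of bidegree $(1,r)$. In a summand contributing to $G_q$, boundedly many of the last $q$ indices lie in $A$. All but at most one of the others carry a factor $z_j$, because two indices without such a factor give a transposition that acts trivially before twisting by $\sgn$. It follows that $\bigoplus_qG_q$ is a finitely generated free $\kk[y]$-module. Let $g_\alpha\in G_{q_\alpha}$ be a homogeneous basis.

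In the coinvariants, the signs $\varepsilon_L$ in \eqref{eq: Leibniz} are cancelled by $\sgn$, and all terms with the same $|L|$ become equal. Thus
\[
\partial(y^pg_\alpha)=\sum_{l}(-1)^{p-l}\binom pl\,y^{p-l}\,\partial^{(l)}(g_\alpha),
\]
with $l$ bounded independently of $p$. For large $q$, the matrix of $(-1)^q\partial$ in the basis $y^{q-q_\alpha}g_\alpha$ of $G_q$ therefore has entries that are polynomials in $q$. The rank of such a matrix, and of each of its homogeneous blocks, is eventually constant. Hence for $q\gg0$ the bigraded Hilbert series of the homology of $G_q$ is a fixed Laurent polynomial times $(tu^r)^q$.

Let $\l'$ be the conjugate partition. Its first part is $\#\l$ and its other parts are fixed. By the Jacobi--Trudi identity, the multiplicity of $S^\l$ in a representation $V$ is
\[
\sum_{\sigma\in\sym_{\l_1}}\sgn(\sigma)\,\dim_\kk(V\otimes\sgn)_{\prod_i\sym_{\l'_i-i+\sigma(i)}},
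\]
where terms with a negative index are omitted. Each term is of the kind just treated, with $q-\#\l$ constant.
\end{proof}

\begin{prop}\label{prop: rational}
For $X\in\mathcal T$, the series $\sum_\l b_\l(X)\dim(S^\l)\,s^{|\l|}$ is a Laurent polynomial divided by a product of the factors \eqref{eq: factors}.
\end{prop}

\begin{proof}
The complex $X$ is stable, by Lemma \ref{lem: induced stable} and Remark \ref{rem: closure}. For a large integer $c$, define the {\em type} of a nonempty partition to be $(\min\{\l_1,c\},\min\{\#\l,c\},\bar\l)$. Only the finitely many types with $|\bar\l|<c$ contribute. On a type with $\#\l<c$ the value $b_\l(X)$ is constant. On a type with $\#\l\ge c$ it is given by a single formula as in Proposition \ref{prop: column}. Here one $c$ suffices because stability leaves only finitely many pairs $(\l_1,\bar\l)$ to consider.

It remains to examine $\Phi(\xi,\zeta)=\sum\dim(S^\l)\,\xi^{\l_1}\zeta^{\#\l}$, summed over one type. The number $\dim S^\l$ counts the ways to build $\l$ one box at a time. As long as $|\bar\l|$ stays below $c$, the type determines which steps are possible and the type after each step. So $\Phi$ enumerates walks in a finite directed graph whose only cycles are loops. There is a loop of weight $\xi$ when $\l_1\ge c$, and one of weight $\zeta$ when $\#\l\ge c$. Hence $\Phi$ is rational, with denominator a product of factors $1-\xi$, $1-\zeta$ and $1-\xi-\zeta$. Only the first occurs for a type with $\#\l<c$. Since $|\l|=\l_1+\#\l+|\bar\l|-1$, the result follows on substituting $\xi=s$, together with $\zeta=s$ or $\zeta=stu^r$ according to the type.
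\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rational}]
There is a form $g\in I_{[w]\sqcup Z}$ that is nonzero at the point with coordinates $1$ on $[w]$ and $0$ on $Z$. Consider the bounded complex of modules $X=K(x_Z;\Sigma^Z(R/I))$. It satisfies $\Tor_i(X)_n=\Tor_i(R/I)_{n+|Z|}$.

The homology modules of $X$ are finitely generated over the coefficient ring $R_Z$ and are killed by the variables in $Z$. They are therefore finitely generated with coefficient ring $\kk$. They are also killed by the chain generated by $g(x_1,\dots,x_w,0,\dots,0)$, which contains a monomial by Lemma \ref{lem: Vandermonde}. Lemma \ref{lem: generation} gives $X\in\mathcal T$, and Proposition \ref{prop: rational} applies.
\end{proof}

\section{Modules as quotients of symmetric ideals}\label{s: transfer}

In this section we show that symmetric ideals have betti numbers as complicated as those of modules. The method is to construct an ideal that maps onto a free module over a prescribed quotient of $R$.

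\begin{notation}
For $m,E\ge1$, set $f=x(x-\tau_1)\cdots(x-\tau_m)$ with indeterminates $\tau_k$, and
\[
B^E_n=\frac{\kk[\tau_1,\dots,\tau_m]\otimes R_n}{(f(x_1)^E,\dots,f(x_n)^E)},\qquad \fa(m,E)_n=\ker(R_n\to B_n^E).
\]
The ring $B_n^E$ is a complete intersection, and it is free over $B^E_e$ for $e\le n$. Its irreducible components are given by $x_i=\kappa(i)$, for maps $\kappa\colon[n]\to\{0,\tau_1,\dots,\tau_m\}$. Thus $\fa(m,E)$ is a symmetric chain with zero locus $Y_m$.
\end{notation}

\begin{thm}\label{thm: transfer}
Let $M$ be a finitely generated graded module killed by $\fa(m,E)$, and let $\fr$ be a nonzero symmetric chain vanishing on $Y_m$. Suppose that both are generated in widths at most $e$, where $e\ge m+3$. There are symmetric chains $I\subseteq J$ and an integer $D$ such that, for $n\ge e$,
\begin{enumerate}
\item $\sqrt{I_n}=\sqrt{J_n}=\sqrt{\fr_n}$;
\item $J_n/I_n\cong M_n(-D)$;
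\item $P_{R_n/I_n}=P_{R_n/J_n}+u^D\bigl(P_{M_n}(t,u)-(1+t)P_{M_n}(0,u)\bigr)$.
\end{enumerate}
Given $m,E,e,\fr$, the choice of $J$ and $D$ depends only on the degrees of a generating set of $M_e$.
\end{thm}

\begin{rem}
The theorem applies to every finitely generated graded module killed by a nonzero chain. Indeed, that chain contains some $\Delta_{m+1}$. The orbit of $\Delta_{m+1}$ generates the ideal of the points with at most $m$ distinct coordinates \cite[Theorem 2.4]{Lovasz}, and this ideal contains $\fa(m,1)$.
\end{rem}

Set $B_n=B_n^{E+1}$, and let $\eta$ be a new indeterminate. Given elements $\varphi_{l,i}\in\eta\,\kk[\tau,\eta]$ for $l\in[b]$ and $i\in[e]$, put $\varphi_{l,i}=0$ for $i>e$ and define
\[
\psi_l\colon R_n\to B_n[\eta],\qquad x_i\mapsto x_i+\varphi_{l,i}.
\]
Below, $\iota$ ranges over injections $[e]\to[n]$, and $\id$ is the inclusion.

\begin{lem}\label{lem: arcs}
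Let $e\ge m+3$, let $h\in R_e$ be a nonzero form, and let $d_1,\dots,d_b\in\Z$. One can choose the $\varphi_{l,i}$, an integer $D$ and forms $g_l\in hR_e$ of degree $D+d_l$ so that
\begin{enumerate}
\item $\psi_l(g_l)$ is a nonzerodivisor of $B_e[\eta]$;
\item $\psi_{l'}(\iota g_l)=0$ for all $n\ge e$ and all $(l',\iota)\ne(l,\id)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the $\varphi_{l,i}$ to be general elements of $\mathcal P=\eta\cdot\langle1,\tau_1,\dots,\tau_m,\eta\rangle$. A triple $(l,\iota,\kappa)$ gives a map
\[
\xi\colon\mathbb A^{m+1}\to\mathbb A^e,\qquad z=(\tau,\eta)\mapsto\bigl(\kappa(\iota i)+\varphi_{l,\iota i}(z)\bigr)_{i\in[e]}.
\]
Let $V(l,\iota,\kappa)$ be the closure of the cone over its image. It is irreducible of dimension at most $m+2$. There are finitely many such cones, as all of them occur for $n=2e$.

\smallskip\noindent{\em Claim.} The cone $V=V(l,\id,\kappa)$ is not contained in the zero locus of $h$, nor in any $V'=V(l',\iota,\kappa')$ with $(l',\iota)\ne(l,\id)$.
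\smallskip

We work over $\overline\kk$, and write $\xi,\xi'$ for the two maps. Fix $z$ with $\eta\ne0$. An element of $\mathcal P$ can have any value and first derivatives at $z$. Hence $h(\xi(z))\neq0$ and $\dim V=m+2$ for general $\varphi$. An inclusion $V\subseteq V'$ would then be an equality, and for general $z$ the equation
\begin{equation}\label{eq: incidence}
\xi(z)=\mu\,\xi'(z')
\end{equation}
would have a solution $(\mu,z')\in\mathbb A^{m+2}$. Solvability is a constructible condition on $(\varphi,z)$. It thus suffices to show that, for each fixed $z$ with $\eta\neq0$, there is no solution when $\varphi$ is general.

If $z'\ne z$, some element of $\mathcal P$ vanishes at $z'$ but not at $z$. Adding it to $\varphi_{l,i}$ changes only the $i$-th coordinate of the left side of \eqref{eq: incidence}. Each such pair $(\mu,z')$ therefore imposes $e$ independent affine linear conditions on $\varphi$. Since $e>m+2$, a general $\varphi$ admits no such solution.

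If $z'=z$, regard $v=\xi(z)$ as a variable vector. Then $\xi'(z)=Tv+v_0$, where $v_0$ is independent of $v$, and $T$ is zero or a partial permutation matrix other than the identity. The identity $v\wedge(Tv+v_0)=0$ would force $v_0=0$ and $T$ scalar, hence $\xi'(z)=0$. So \eqref{eq: incidence} fails for general $v$. This proves the claim.

By homogeneous prime avoidance, there is a form $g_l\in hR_e$ that vanishes on all the cones $V'$ and on none of the cones $V(l,\id,\kappa)$. Then $\psi_l(g_l)$ lies in no minimal prime of the Cohen--Macaulay ring $B_e[\eta]$, which gives (1). The elements in (2) are nilpotent, and there are finitely many of them up to renaming indices. Replacing $g_l$ by a power gives (2). To adjust the degrees, multiply by powers of a general linear form.
\end{proof}

The next argument follows an idea used by Herzog and Huneke \cite{HH}.

\begin{lem}\label{lem: zero on Tor}
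The surjection $R_n/\fa(m,E+1)_n\to R_n/\fa(m,E)_n$ induces zero on $\Tor_i^{R_n}(-,\kk)$ for $i\ge1$.
\end{lem}

\begin{proof}
Partial derivatives map $\fa(m,E+1)$ into $\fa(m,E)$. Identify the Koszul complex of $R_n$ with the polynomial differential forms, its differential being contraction $\epsilon$ with the Euler vector field. Let $\omega$ be a homogeneous $i$-form, of degree $j\ge i\ge1$, such that $\epsilon\omega$ has coefficients in $\fa(m,E+1)$. Cartan's formula gives $j\omega=\epsilon\,\mathrm d\omega+\mathrm d\epsilon\omega$. The last term has coefficients in $\fa(m,E)$, so $\omega$ is a boundary modulo that ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transfer}]
Let $v_1,\dots,v_b$ generate $M_e$, with degrees $d_1,\dots,d_b$, and let $h_1,\dots,h_p$ be nonzero forms generating $\fr_e$. Apply Lemma \ref{lem: arcs} with $h=h_1$. By the Artin--Rees lemma and part (1), there is an integer $q$ such that
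\begin{equation}\label{eq: AR}
(\eta^q):\psi_l(g_l)\subseteq(\eta)\qquad\text{for all }l.
\end{equation}
This holds in $B_e[\eta]$, and hence by flatness in every $B_n[\eta]$ with $n\ge e$. Each $h_k$ vanishes on $Y_m$, so it is nilpotent in $B_e$. We can thus choose $a$ with $\psi_l(\iota h_k^a)\in(\eta^q)$ for all $l,\iota,k$. Let $J$ be the chain generated by the $g_l$ and the $h_k^a$. It has the same radical as $\fr$ in widths $n\ge e$.

Suppose that $\sum c_{l,\iota}\,\iota g_l$ lies in the ideal of $R_n$ generated by the elements $\iota h_k^a$. Applying $\psi_l$ gives $\psi_l(c_{l,\id})\psi_l(g_l)\in(\eta^q)$. By \eqref{eq: AR}, $c_{l,\id}$ maps to zero in $B_n$. By symmetry, all $c_{l,\iota}$ lie in $\fa(m,E+1)_n$. Let $N_n$ be the free $R_n$-module with basis indexed by the pairs $(l,\iota)$. Sending $\iota g_l$ to the corresponding basis element and then to $\iota v_l$, and sending $\iota h_k^a$ to zero, we obtain well-defined surjections
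\[
J_n\longrightarrow N_n/\fa(m,E+1)N_n\longrightarrow N_n/\fa(m,E)N_n\longrightarrow M_n(-D).
\]
They are compatible with injections. Let $I_n$ be the kernel of the composite. Then (2) holds, and (1) follows from $\fa(m,E)J\subseteq I\subseteq J$.

By Lemma \ref{lem: zero on Tor}, the map $\Tor_i(J_n,\kk)\to\Tor_i(M_n(-D),\kk)$ is zero for $i\ge1$. It is surjective for $i=0$. These are the connecting maps of the sequence
\[
0\to M_n(-D)\to R_n/I_n\to R_n/J_n\to0,
\]
so (3) follows.
\end{proof}

\section{Betti numbers and Diophantine equations}\label{s: dioph}

In this section we construct the modules to which Theorem \ref{thm: transfer} will be applied. Euler operators are known to convert Diophantine equations into linear differential equations; see \cite{DL}. We make them act on an Eagon--Northcott complex by means of homomorphisms of modules.

\begin{constr}\label{c: EN}
Fix $m\ge1$. Let $\widetilde R_n=R_n[v_{i,k}]/(v)^2$, with new variables $v_{i,k}$ of degree one for $i\in[n]$ and $0\le k\le m$. Consider the $n\times(m+1)$ matrices
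\[
\Phi=\bigl(x_i^{k+2}\bigr),\qquad\widetilde\Phi=\bigl(x_i^{k+1}(x_i+v_{i,k})\bigr).
\]
Let $\fd_n\subseteq R_n$ and $\widetilde\fd_n\subseteq\widetilde R_n$ be their ideals of maximal minors. Set $Q_n=R_n/\fd_n$ and $X_n=\widetilde R_n/\widetilde\fd_n$. Both $Q$ and $X$ are finitely generated modules in the sense of Section \ref{s: devissage}.

Let $\varepsilon$ have degree zero, with $\varepsilon^2=0$. For fixed $k$, substitute $v_{i,k}\mapsto\varepsilon x_i$, and $v_{i,k'}\mapsto0$ for $k'\ne k$. This takes $\widetilde\Phi$ to $\Phi$ with its $k$-th column multiplied by $1+\varepsilon$. It therefore induces a map $\pi+\varepsilon\theta_k\colon X\to Q[\varepsilon]$, where $\pi,\theta_k\colon X\to Q$ are homomorphisms of graded modules and $\pi$ is the natural projection.
\end{constr}

The zero locus of $\fd_n$ is $Y_m$, which has the expected codimension $n-m$ for $n>m$. The rings $R_n$ and $\widetilde R_n$ are Cohen--Macaulay, so the Eagon--Northcott complexes $\EE$ of $\Phi$ and $\widetilde\EE$ of $\widetilde\Phi$ resolve $Q_n$ and $X_n$ \cite[Theorem A2.10]{Eisenbud}. Since $\widetilde R_n$ is free over $R_n$ and every matrix entry is divisible by some $x_i$, both are minimal free resolutions over $R_n$.

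For $i\ge1$, the $i$-th term of either complex has a basis $e_{T,\nu}$ over its own ring, where $T\subseteq[n]$, $\nu\in\Z_{>0}^{m+1}$ and $|T|=|\nu|=m+i$. The vector $\nu$ records the degree in each column, and the internal degree is $\|\nu\|$. We assign $\nu=0$ to the generator in homological degree zero. Thus $\Tor(X_n,\kk)$ has the basis consisting of all $e_{T,\nu}$ and all $v_{i,k}e_{T,\nu}$.

\begin{lem}\label{lem: Euler}
The module $X$ is killed by $\fa(m,4)$. On $\Tor$, the maps $\pi$ and $\theta_k$ kill the basis elements involving a variable $v$, and
\[
\pi(e_{T,\nu})=e_{T,\nu},\qquad\theta_k(e_{T,\nu})=\nu_k\,e_{T,\nu}.
\]
\end{lem}

\begin{proof}
We may assume $n>m$, since otherwise $\fa(m,4)_n=0=\fd_n$. The module $X_n$ is Cohen--Macaulay, so its associated primes correspond to the components of $Y_m$. It thus suffices to prove the first assertion after inverting $\Delta_Z\prod_{i\in Z}x_i$, for each $Z$ of size $m$. Specialize $\tau_1,\dots,\tau_m$ to the variables indexed by $Z$. In the localization we have $f(x_j)^2\in\fd_n$ for every $j$, so the map from $R_n$ to the localization of $R_n/\fd_n^2$ factors through $B_n^4$. As $\fd_n^2X_n=0$, the assertion follows.

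The Eagon--Northcott complex is homogeneous with respect to each column. Hence $e_{T,\nu}\mapsto(1+\varepsilon)^{\nu_k}e_{T,\nu}$, extended using the substitution in Construction \ref{c: EN}, is a chain map $\widetilde\EE\to\EE[\varepsilon]$ lifting $\pi+\varepsilon\theta_k$. Reducing it modulo the $x_i$ gives the formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use Higman's linearization \cite{Higman}. Elementary row and column operations transform $\left(\begin{smallmatrix}a+bc&0\\0&1\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$. Applying this repeatedly to terms of degree at least two, we obtain an $\ell\times\ell$ matrix
\[
L(y)=L_*+y_0L_0+\dots+y_mL_m
\]
which is equivalent over $\Z[y]$ to $\operatorname{diag}(F,1,\dots,1)$. So $L(\nu)$ has corank one if $F(\nu)=0$, and is invertible otherwise. Define
\[
\Theta=L_*\pi+\sum_kL_k\theta_k\colon X^\ell\to Q^\ell,\qquad M=\ker\Theta.
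\]
By Lemma \ref{lem: Euler}, the induced map on $\Tor$ acts by $L(\nu)$ on the $\ell$ copies of $e_{T,\nu}$, and kills the other basis elements. Since $F(0)\ne0$, it is onto on $\Tor_0$, so $\Theta$ is surjective. The long exact sequence yields
\begin{equation}\label{eq: PM}
P_{M_n}=\ell(m+1)n\,u\,P_{Q_n}+(1+t)\sum_{\nu\in\Z_{>0}^{m+1},\ F(\nu)=0}\binom n{|\nu|}t^{|\nu|-m-1}u^{\|\nu\|}.
\end{equation}
For $M'=(\ker\pi)^\ell$ the same computation gives the first term of \eqref{eq: PM} alone.

Since $F(1,\dots,1)\ne0$, the sum in \eqref{eq: PM} is divisible by $t$. Hence both $M_n$ and $M'_n$ are minimally generated by $\ell(m+1)n$ elements of degree one. We may therefore apply Theorem \ref{thm: transfer} to $M$ and $M'$ with the same $e$, $J$ and $D$, obtaining chains $I$ and $I'$. Subtracting the two formulas in part (3) gives the stated identity. Setting $t=-1$ shows that the Hilbert functions agree.
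\end{proof}

Recall that a power series is {\em D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. Rational and algebraic series are D-finite \cite{Stanley}.

\begin{cor}\label{cor: irrational}
Let $\fr$ be a nonzero symmetric chain vanishing at all points with coordinates in $\{0,1\}$. There is a symmetric chain $I$ with $\sqrt{I_n}=\sqrt{\fr_n}$ for $n\gg0$ such that $P_I(s,1,1)$ is not D-finite. In particular $P_I(s,t,u)$ is not rational.
\end{cor}

\begin{proof}
Being homogeneous, $\fr$ vanishes on $Y_1$. Apply Theorem \ref{thmC} with $m=1$ and $F=y_1-y_0^2-1$. Up to a polynomial,
\[
P_I(s,1,1)-P_{I'}(s,1,1)=\frac2{1-s}\sum_{k\ge1}\Bigl(\frac s{1-s}\Bigr)^{k^2+k+1}.
\]
The series $\sum z^{k^2+k+1}$ has arbitrarily long gaps. Its coefficients thus satisfy no linear recurrence with polynomial coefficients, and it is not D-finite. D-finite series are closed under sums, products and the substitution $s=z/(1+z)$ \cite{Stanley}. So at least one of the two series on the left is not D-finite, and we name its chain $I$.

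If $P_I$ were rational, the Hankel matrix of its coefficients with respect to $s$ would have finite rank. Its entries lie in $\Z[t,u]$, so the rank would remain finite at $t=u=1$, making $P_I(s,1,1)$ rational.
\end{proof}

Condition (2) of Theorem \ref{thmB} depends only on the radicals in large widths. Theorem \ref{thm: rational} and Corollary \ref{cor: irrational} therefore complete the proof of that theorem.

\begin{cor}\label{cor: undecidable}
Let $\kk=\Q$. There is no algorithm which, given $n_0$ and two finite sets of forms in $R_{n_0}$, decides whether the symmetric ideals they generate in $R_n$ have the same betti numbers for all $n\ge n_0$.
\end{cor}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $G(a,y_1,\dots,y_m)$ such that no algorithm decides, given a positive integer $a$, whether $G=0$ has a solution in positive integers. Run the proof of Theorem \ref{thmC} with $\fr=\fd$ and
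\[
F_a=(y_0-2)^2+G(a,y_1,\dots,y_m)^2.
\]
Treat $a$ as a variable while linearizing, so that $\ell$ does not depend on $a$.

The terms $\widetilde\EE_0,\widetilde\EE_1,\EE_0,\EE_1,\EE_2$ are projective modules generated in widths at most $m+2$. The mapping cone of a lift of $\Theta$ thus gives a projective presentation of $M$ in these widths. We can take $e=m+3$, and fix $J$ and $I'$ once for all $a$.

For $n\ge e$, the module $M_n$ is the quotient of $\bigoplus_{|T|=e}R_n\otimes_{R_T}M_T$ obtained by identifying, for each pair $T,T'$, the two images of $M_{T\cap T'}$. Indeed, this holds for the projective modules in the presentation, and both constructions are right exact. Each identification involves at most $2e$ indices, so $I$ is generated in widths at most $2e$.

Given $a$, we can compute generators of $M_e$, and then generators of the kernel $I_{2e}$ of $J_{2e}\to M_{2e}(-D)$, using Gr\"obner bases. By Theorem \ref{thmC}, the ideals generated by $I_{2e}$ and $I'_{2e}$ have the same betti numbers for all $n\ge2e$ exactly when $F_a$ has no zero in positive integers. An algorithm as in the statement would contradict the choice of $G$.
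\end{proof}

\end{document}
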